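\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}

\title{Rigorous Asymptotics of Clustering Coefficients on BBV Weighted Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clustering in the weighted networks of Barrat, Barth\'elemy and Vespignani (BBV) has so far been described by mean-field approximations and simulations. We analyse the stochastic model rigorously, for every coupling $\delta>0$ and every number $m\ge2$ of links per new node. At size $t$, the clustering coefficient of each fixed node is almost surely asymptotic to $\kappa\ln t/t$ with an explicit constant $\kappa$, and a threshold in birth time separates the nodes that obey such a law from those that lie in no triangle. The average clustering coefficient is of order $t^{-1/(1+\delta)}\ln t$ and is not self-averaging. Its prefactor is the product of a random variable, which we identify, and a factor that we determine to within a ratio of $16/15$. We also find the transitivity and the decay of the weighted clustering coefficients.
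\end{abstract}

\maketitle

\section{Introduction}

The links of transport, communication and collaboration networks differ widely in intensity, and these weights are correlated with the topology~\cite{PNAS}. The standard model of their joint evolution is due to Barrat, Barth\'elemy and Vespignani~\cite{PRL,PRE}. A new node attaches to $m$ nodes chosen according to their strength, and each chosen node spreads an extra weight $\delta$ over its links.

Several approximate accounts of the clustering coefficient~\cite{WS} of this model exist. The simulations of~\cite{PRE} show that clustering grows with $\delta$ and that the weighted clustering of hubs exceeds the topological one. That paper also argues that a typical triangle has two old nodes and one young node. Zhang, Zhang, Guan and Zhou~\cite{ZZGZ} used a mean-field method, of the type developed in~\cite{FFH}, to derive a formula for the local coefficient $C_i(t)$ when $\delta<1/4$, which they averaged numerically. At fixed $i$ their formula decays as $t^{-(1-\delta)/(1+\delta)}$. Barrat and Pastor-Satorras~\cite{BPS}, building on the rate equations of~\cite{SAK}, mapped the model at mean-field level onto linear preferential attachment. For that model they predicted a clustering spectrum whose low-degree part scales, in the present notation, as $t^{-1/(1+\delta)}\ln t$ with a deterministic prefactor. The spectrum of linear preferential attachment is studied further in~\cite{SHL}.

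The rigorous results that we know of concern unweighted models. They give the expected transitivity~\cite{BR,EN}, the expected number of triangles~\cite{GS}, and the clustering spectrum of models with a triangle-forming step~\cite{KP}. The closest is that of Dey and Terlov~\cite{DT}, who proved that the rescaled number of triangles in linear preferential attachment has a random limit law when the degree exponent is below $3$. The proofs in~\cite{GS,DT} use a P\'olya urn representation. We know of no such representation for the BBV model, in which the strength of a node also changes whenever a neighbour is chosen.

Here we treat the BBV process itself, for all $\delta>0$ and $m\ge2$. For each fixed node we prove that, almost surely (a.s.),
\begin{equation}\label{kappa}
C_i(t)\sim\kappa\,\frac{\ln t}{t},\qquad \kappa=\frac{(m-1)(2\delta+1)^2}{4\delta(\delta+1)^2}.
\end{equation}
The formula of~\cite{ZZGZ} is therefore not asymptotically correct for any $\delta>0$. We extend (\ref{kappa}) to nodes born up to a threshold time, after which a node typically lies in no triangle (Theorem~\ref{local}), and we show that the transitivity is asymptotic to $3\kappa\ln t/t$ (Theorem~\ref{tri}). For the average coefficient we obtain
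\begin{equation}\label{mainC}
C(t)=\Theta_t\,\frac{(m-1)Z}{8\delta(1+\delta)^2}\,t^{-1/(1+\delta)}\ln t .
\end{equation}
Here $Z$ is a random variable with unbounded support, and a.s.\ all limit points of $\Theta_t$ lie in an explicit interval whose endpoints have ratio at most $16/15$ (Theorem~\ref{avg}). This proves the order suggested by~\cite{BPS} and shows that no deterministic prefactor exists. We do not prove that $\Theta_t$ converges. Finally, Theorem~\ref{wei} gives the decay of the weighted coefficients.

\section{Description of the model}

\subsection{Growth rule}
Fix $m\ge2$ and $\delta>0$. The network starts as a complete graph on $N_0>m$ nodes with unit weights. Time $t$ is the number of nodes, so node $i$ is born at $t_i=\max(i,N_0)$. It has neighbourhood $\Omega(i)$, degree $k_i$ and strength $s_i=\sum_{j\in\Omega(i)}w_{ij}$.

At each step $m$ distinct targets are drawn in turn, each with probability proportional to strength among the nodes not yet drawn. Node $t+1$ is joined to each target by a link of weight $1$. Let $I_i$ indicate that $i$ is a target, and write $\Delta X=X(t+1)-X(t)$. The old links are reinforced by $\Delta w_{ij}=\delta w_{ij}(I_i/s_i+I_j/s_j)$, with the right side evaluated at time $t$. Hence
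\begin{equation}\label{ds}
\Delta s_i=(1+\delta)I_i+\delta\sum_{j\in\Omega(i)}I_j\frac{w_{ij}}{s_j},\qquad \sum_{i\le t}\Delta s_i=m(1+2\delta).
\end{equation}
The total strength $S_t$ grows by $2m(1+\delta)$ per step, and $m\le k_i\le s_i$. We put
\[
c=\frac1{2+2\delta},\qquad a=1-c=\frac{2\delta+1}{2\delta+2},\qquad b=2a-1=\frac{\delta}{1+\delta},
\]
\[
\mu_t=\frac{\max_is_i}{S_t},\qquad U_t=\sum_is_i^2,\qquad R_i=\sum_{j\in\Omega(i)}s_j .
\]
Note that $\mu_t\ge1/t$. We write $\EE_t$ for expectation given the history up to time $t$. The letter $K$ denotes a deterministic constant, which may change from line to line and depend on parameters held fixed. In one-step estimates the constants in $O(\mu_t)$ and $O(1)$ are deterministic. In a.s.\ growth estimates such as $X_t=O(t^\gamma)$ they may be random.

Let $x_i=s_i/S_t$. The ordered sample $(v_1,\dots,v_m)$ has probability $\prod_l x_{v_l}/(1-\sum_{h<l}x_{v_h})$. Each denominator is at least $1-m\mu_t$, and also at least $m(t-m+1)/S_t\ge1/K$. So this probability is $\prod_lx_{v_l}\,[1+O(\mu_t)]$. Independent draws would repeat a node with probability $O(\mu_t)$, and $m/S_t=c/t+O(t^{-2})$. Summing over samples therefore gives, for $i\ne j$,
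\begin{equation}\label{pp}
\fl p_i:=\EE_tI_i=\frac{cs_i}{t}[1+O(\mu_t)],\qquad \EE_tI_iI_j=\frac{m-1}{m}\,\frac{c^2s_is_j}{t^2}[1+O(\mu_t)].
\end{equation}
The first draw alone gives $p_i\ge s_i/S_t$. From (\ref{ds}) and (\ref{pp}),
\begin{equation}\label{drift}
\EE_t\Delta s_i=\frac{a s_i}{t}[1+O(\mu_t)],\qquad \EE_t\Delta w_{ij}=\frac{b\,w_{ij}}{t}[1+O(\mu_t)].
\end{equation}

\subsection{Martingale tools}
The compensator of an adapted process $X$ is $\sum_{r<t}\EE_r\Delta X_r$. For a martingale $M$ started at $0$, we write $\langle M\rangle_t=\sum_{r<t}\EE_r(\Delta M_r)^2$. We use four standard facts. In the first two, all sequences other than $M$ are nonnegative and adapted.
\begin{itemize}
\item[(T1)] If $\EE_tX_{t+1}\le(1+\alpha_t)X_t+\beta_t-\gamma_t$, then a.s.\ on $\{\sum(\alpha_t+\beta_t)<\infty\}$ the sequence $X_t$ has a finite limit and $\sum\gamma_t<\infty$~\cite{RS}.
\item[(T2)] If $\EE_tX_{t+1}\le X_t+\beta_t$ for $t\ge t_0$, optional stopping gives $\PP(\sup X_t\ge x)\le y/x+\PP(X_{t_0}+\sum\beta_t>y)$. This applies to $X=M^2$ with $\sum\beta_t=\langle M\rangle_\infty$. Also, $M$ converges a.s.\ on $\{\langle M\rangle_\infty<\infty\}$~\cite{HH}.
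\item[(T3)] A process with increments in $[0,K]$ is a.s.\ asymptotic to its compensator if the latter diverges, and bounded otherwise~\cite{HH}.
\item[(T4)] If $|\Delta M|\le K$, then $\PP(|M_t|\ge x,\ \langle M\rangle_t\le y)\le2\exp[-x^2/(2y+2Kx)]$~\cite{Fr}.
\end{itemize}
Applying (T1) to $X_t/t^\gamma$ shows that, for $X_t\ge0$, $\alpha\ge0$ and every $\gamma>\max(\alpha,\beta)$,
\begin{equation}\label{crude}
\EE_t\Delta X_t\le\frac{\alpha+o(1)}{t}X_t+O(t^{\beta-1})\quad\Longrightarrow\quad X_t=O(t^\gamma)\ \mbox{a.s.}
\end{equation}

\subsection{Evolution of strengths and degrees}
The estimates (\ref{pp}) are useful only if no node holds a fixed share of the total strength. We rule this out first.

\begin{lemma}\label{nocond}
Almost surely $\mu_t\to0$.
\end{lemma}
\begin{proof}
Give node $i$ an independent exponential clock of rate $s_i$. As is well known, the first $m$ clocks to ring have the law of the targets. Let $\sigma_1\le\dots\le\sigma_m$ be their ringing times. Let $\mathcal N(u)$ count the clocks that ring by time $u$, and let $\mathcal N_i(u)$ be this count without clock $i$. As a function of the rates, define
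\[
\Psi=-\sum_{l=1}^m\EE\ln\sigma_l=\int_0^\infty\big(\EE\min(\mathcal N(u),m)-m\mathbf 1_{u\ge1}\big)\frac{du}{u}.
\]
Differentiation gives
\[
q_i:=\frac{\partial\Psi}{\partial s_i}=\int_0^\infty e^{-s_iu}\,\PP(\mathcal N_i(u)<m)\,du .
\]
This equals $p_i/s_i$ for an existing node. For node $t+1$, whose rate is still zero, it equals
\[
\EE\sigma_m=\sum_{l=1}^m\EE\frac1{S_t-\sum_{h<l}s_{v_h}}\ge\frac{m+\EE x_{v_1}}{S_t}\ge\frac{m+\mu_t^2}{S_t}.
\]
Every second derivative of $\Psi$ is at most $\int_0^\infty u\,\PP(\mathcal N(u)<m)\,du=\EE\sigma_m^2/2$ in absolute value. This is at most $K/t^2$, because the silent clocks have total rate at least $m(t-m+1)$ before $\sigma_m$. The bound persists when rates are increased.

By (\ref{ds}), $\EE_t\Delta s_i=s_iq_i+\delta\sum_jw_{ij}(q_i+q_j)$. The vector of rates changes by $2m(1+\delta)$ in $\ell^1$ norm, so Taylor's formula gives
\[
\EE_t\Delta\Psi\ge\sum_{i\le t}s_iq_i^2+\delta\sum_{\rm links}w_{ij}(q_i+q_j)^2+\frac{m(m+\mu_t^2)}{S_t}-\frac K{t^2}.
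\]
We have $\sum_{\rm links}w_{ij}(q_i+q_j)=\sum_is_iq_i=m$ and $\sum_{\rm links}w_{ij}=S_t/2$. By Cauchy--Schwarz the two sums above are at least $m^2/S_t$ and $2m^2/S_t$. Since $m\Delta\ln S_t\le2m^2(1+\delta)/S_t$, it follows that
\[
\EE_t\Delta(m\ln S_t-\Psi)\le K/t^2-m\mu_t^2/S_t .
\]
Moreover $m\ln S_t-\Psi\ge m\,\EE\ln(S_t\sigma_1)$, which is a constant. So (T1) gives $\sum\mu_t^2/t<\infty$. Together with $|\Delta\mu_t|\le K/t$, this forces $\mu_t\to0$.
\end{proof}

\begin{lemma}\label{Zlem}
Almost surely the limits $\xi_i=\lim s_i(t)/t^a$ and $Z=\lim U_t/t^{2a}$ exist, $Z=\sum_i\xi_i^2\in(0,\infty)$, and $\mu_t=O(t^{-c})$. Moreover $\PP(Z>x)>0$ for every $x$, and the family $\{R_i(t_i)\}_{i\ge1}$ is tight.
\end{lemma}
\begin{proof}
Let $1<p\le2$ and $V_t=\sum_{n<i\le t}s_i^p$. By (\ref{ds}) and (\ref{drift}), for $t\ge n$,
\begin{equation}\label{V}
\EE_t\Delta V_t=\frac{pa}{t}V_t[1+O(\mu_t)]+O(1),
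\end{equation}
where the last term is nonnegative. Take $p=2$ and $n=0$. Lemma~\ref{nocond} and (\ref{crude}) give $U_t=O(t^{2a+\eta})$ for every $\eta>0$. Hence $\mu_t\le\sqrt{U_t}/S_t$ decays as a power of $t$, and $\sum\mu_t/t<\infty$. As $2a>1$, (T1) now shows that $\xi_i$ and $Z$ exist and are finite. Consequently $\mu_t=O(t^{-c})$.

The product $\Gamma_t=\prod_{N_0\le r<t}(1+K\mu_r/r)$ has a finite limit $\Gamma_\infty$, and (\ref{V}) gives
\[
\EE[V_{t+1}/\Gamma_{t+1}]\le(1+pa/t)\,\EE[V_t/\Gamma_t]+K .
\]
For $p=2$ and $n\ge N_0$ we have $V_n=0$. Iteration and Fatou's lemma then give $\EE[(Z-\sum_{i\le n}\xi_i^2)/\Gamma_\infty]\le Kn^{-b}$, so $Z=\sum\xi_i^2$. For $p<1/a$ and $n=0$, iteration gives $\EE[V_t/\Gamma_t]\le Kt$, so $V_t/t$ is tight. The conditional probability that some target has strength above $x$ is at most $Kx^{1-p}V_t/t$. Hence $R_i(t_i)$ is tight.

Finally let $Y_t=t^{2a}/U_t$. We have $U_t\ge t$ and $0\le\Delta U_t\le K\sqrt{U_t}$. From $1/(U+\Delta)\le1/U-\Delta/U^2+\Delta^2/U^3$ and (\ref{V}),
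\[
\EE_tY_{t+1}\le Y_t\big[1+K(\mu_t+t^{-1/2})/t\big]\le Y_t+Kt^{-1-c}(1+Y_t).
\]
The last step uses $\mu_t\le Kt^{-c}Y_t^{-1/2}$ and $c<1/2$. Iteration and Fatou's lemma give $\EE_n[1/Z]\le K(Y_n+n^{-c})$, so $Z>0$ a.s. With positive probability node $1$ is a target at every step up to time $n$. On that event $Y_n\le Kn^{-2c}$, and so $\EE_n[1/Z]\le Kn^{-c}$. Since $n$ is arbitrary, $Z$ is unbounded.
\end{proof}

We next need estimates that are uniform in the node. Write $O_*(f)$ for a quantity bounded in absolute value by $K_if$ for all $t\ge t_i$, where the random variables $K_i$ are a.s.\ finite and form a tight family. By (T2), a martingale with $\langle M\rangle_\infty=O_*(1)$ converges and is $O_*(1)$. Put $\varrho_t=(t_i/t)^{c/2}$.

\begin{lemma}\label{node}
Almost surely $\xi_i>0$. Moreover $\ln(\xi_it_i^a)=O_*(1)$, and
\begin{eqnarray*}
s_i(t)&=&\xi_it^a\,[1+O_*(\varrho_t)],\\
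k_i(t)&=&\xi_it^a\,[(1+2\delta)^{-1}+O_*(\varrho_t)],\\
R_i(t)&=&\xi_it^a\,[mc\ln(t/t_i)+O_*(1)].
\end{eqnarray*}
\end{lemma}
\begin{proof}
{\it Strength.} Since $0\le\Delta s_i\le K$ and $\EE_t\Delta s_i\ge s_i/(Kt)$, we have $-\EE_t\Delta(1/s_i)\ge1/(Kts_i)$. Telescoping gives $\EE\sum_{t\ge t_i}1/(ts_i)\le K$. Next,
\[
\EE_t\Delta\ln s_i=a\,\Delta\ln t+O\Big(\frac{\mu_t}{t}+\frac1{ts_i}\Big),\qquad \EE_t(\Delta\ln s_i)^2\le\frac K{ts_i}.
\]
So $\ln s_i(t)-a\ln(t/t_i)$ converges and is $O_*(1)$. This proves the first two claims, and shows that $1/s_i=O_*((t_i/t)^a)$.

The drift errors after time $t$ therefore sum to $O_*(\varrho_t)$. Let $M$ be the martingale part of $\ln s_i$. The martingale $\sum\Delta M_r/\varrho_r$ has quadratic variation $O_*(\sum_r(t_i/r)^{a-c}/r)=O_*(1)$, because $a>c$. Summation by parts gives $M_\infty-M_t=O_*(\varrho_t)$, and the formula for $s_i$ follows.

{\it Degree.} By (\ref{pp}), the compensator of $k_i$ is $\xi_it^a[c/a+O_*(\varrho_t)]$, and $c/a=(1+2\delta)^{-1}$. Now let $M$ be the martingale part of $k_i$. Then $\sum(t_i/r)^a\Delta M_r/\varrho_r$ has quadratic variation $O_*(1)$, by the same sum. Summation by parts gives $M_t=O_*((t/t_i)^a\varrho_t)$.

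{\it Strength of the neighbours.} We have $\Delta R_i=\sum_{j\in\Omega(i)}\Delta s_j+mI_i\le K$. Thus $\EE_t\Delta R_i=\alpha_tR_i+mp_i$, with $0<\alpha_t=(a/t)[1+O(\mu_t)]$. Let $g_t=\prod_{t_i\le r<t}(1+\alpha_r)$. Then $\ln g_t-a\ln(t/t_i)=O_*(1)$, and $s_i(t)/g_t=\zeta_i[1+O_*(\varrho_t)]$ for some $\zeta_i$ with $\ln\zeta_i=O_*(1)$. For a martingale $M$,
\[
\fl \frac{R_i(t)}{g_t}=R_i(t_i)+\sum_{r=t_i}^{t-1}\frac{mp_i(r)}{g_{r+1}}+M_t=mc\,\zeta_i\ln(t/t_i)+O_*(1)+M_t,
\]
where we used the tightness of $R_i(t_i)$.

It remains to bound $M$. The process $R_i/g^{3/2}$ has drift at most $mp_i/g^{3/2}$, whose sum is $O_*(1)$. By (T1) and (T2), $R_i=O_*(g_t^{3/2})$. Therefore
\[
\langle M\rangle_\infty\le K\sum_t\frac{R_i+s_i}{tg_t^2}=O_*(1),
\]
and $M_t=O_*(1)$. The formula for $R_i$ follows because $\varrho_t\ln(t/t_i)$ is bounded.
\end{proof}

The last lemma of this section integrates a stochastic rate equation with a source term.

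\begin{lemma}\label{rate}
Let $X_t\ge0$ be adapted and nondecreasing, with $\EE_t\Delta X_t=(\alpha/t)X_t[1+O(\mu_t)]+h_t$. Suppose that a.s.\ $h_t\sim ht^{\beta-1}$, where $\beta\ge\alpha>0$ and $h>0$ may be random. Suppose also that $\Delta X_t\le D_t$, where $D_t$ is adapted and $D_t=O(t^\gamma)$ with $\gamma<\beta$. Then a.s.\ $X_t\sim ht^\alpha\ln t$ if $\beta=\alpha$, and $X_t\sim ht^\beta/(\beta-\alpha)$ if $\beta>\alpha$.
\end{lemma}
\begin{proof}
Take $0<\eta<\min(c,\beta-\gamma)$. By (\ref{crude}), $X_t=O(t^{\beta+\eta})$. The drift of $X_t/t^\alpha$ is then $h_t/(t+1)^\alpha+O(t^{\beta-\alpha-1+\eta-c})$, whose sum has the stated asymptotics. The martingale part $M$ satisfies
\[
\EE_t(\Delta M)^2\le t^{-2\alpha}D_t\,\EE_t\Delta X_t=O(t^{\gamma+\beta+\eta-1-2\alpha}),
\]
so $\sum\Delta M_t/t^{\beta-\alpha}$ converges. Hence $M$ is bounded if $\beta=\alpha$, and $M_t=o(t^{\beta-\alpha})$ by Kronecker's lemma if $\beta>\alpha$.
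\end{proof}

\section{Analytical expressions for the clustering coefficients}

Let $E_i$ be the number of links among the neighbours of $i$, and $T(t)$ the number of triangles. The local coefficient, its average and the transitivity are
\[
C_i=\frac{2E_i}{k_i(k_i-1)},\qquad C=\frac1t\sum_iC_i,\qquad C^{\rm tr}=\frac{6T}{\sum_ik_i(k_i-1)}.
\]
Let $\tau_n\le K$ count the triangles whose largest label is $n$, so that $T(t)=\sum_{n\le t}\tau_n$. The one-step equations for $E_i$ and $R_i$ that we use are stochastic counterparts of the rate equations in~\cite{SAK,BPS}.

\subsection{The coefficient of a single node}

\begin{theorem}\label{local}
For each fixed $i$, a.s.\ $C_i(t)\sim\kappa\ln t/t$. More generally, let $i=i(t)\le t$ be deterministic, and put
\[
i_*(t)=t^{\delta/(2\delta+1)}(\ln t)^{(\delta+1)/(2\delta+1)}.
\]
If $i/i_*\to0$, then $tC_i(t)/\ln(t/i)\to\kappa$ in probability. If $i/i_*\to\infty$, then $\PP(C_i(t)=0)\to1$.
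\end{theorem}
\begin{proof}
We have $\Delta E_i=I_i\sum_{j\in\Omega(i)}I_j\le m-1$. By (\ref{pp}) and Lemma~\ref{node},
\[
\fl \EE_r\Delta E_i=\frac{m-1}{m}\,\frac{c^2s_iR_i}{r^2}[1+O(\mu_r)]=(m-1)c^3\xi_i^2r^{b-1}[\ln(r/t_i)+O_*(1)].
\]
So the compensator of $E_i(t)-E_i(t_i)$ is
\begin{equation}\label{Ebar}
\bar E_i(t)=\frac{(m-1)c^3}{b}\,\xi_i^2\,t^b\,[\ln(t/t_i)+O_*(1)].
\end{equation}
For fixed $i$, (T3) gives $E_i\sim\bar E_i$. We divide by $k_i(k_i-1)/2\sim\xi_i^2t^{2a}/[2(1+2\delta)^2]$. The factor $\xi_i^2$ cancels, $b-2a=-1$, and $2(m-1)c^3(1+2\delta)^2/b=\kappa$. This proves the first claim.

Now put $\Lambda=t^bt_i^{-2a}\ln t=(i_*/t_i)^{2a}$. If $i/i_*\to0$, then $\Lambda\to\infty$ and $\ln(t/t_i)\ge\frac12\ln t$ for large $t$. By (\ref{Ebar}) and Lemma~\ref{node}, both $\bar E_i/\Lambda$ and $\Lambda/\bar E_i$ are tight. The martingale part of $E_i$ has quadratic variation at most $K\bar E_i$, so (T2) gives $E_i/\bar E_i\to1$ in probability. We conclude as before.

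If $i/i_*\to\infty$, then $\bar E_i(t)\to0$ in probability, and (T2) with $x=1$ gives $\PP(E_i(t)>E_i(t_i))\to0$. Also $E_i(t_i)=\tau_i$ for $i>N_0$. Every node has at most $K$ older neighbours, so
\[
Q_t:=\sum_{\rm links}s_js_l\le K\mu_tS_t^2 .
\]
By (\ref{pp}), $\EE_t\tau_{t+1}\le K\mu_t$. Hence $\PP(\tau_i>0)\to0$.
\end{proof}

In terms of degree, the threshold lies at order $\sqrt{t/\ln t}$. For nodes born well before $i_*$, the theorem reads $C_i\approx(\kappa/a)\ln k_i/t$. It describes a typical node of given age, and not the mean over a degree class.

\subsection{Initial values, triangles and transitivity}

\begin{theorem}\label{tri}
Almost surely,
\begin{eqnarray}
\EE_tC_{t+1}(t+1)&\sim&\frac{Z}{4m(1+\delta)^3}\,t^{-1/(1+\delta)}\ln t,\nonumber\\
T(t)&\sim&\frac{(m-1)Z}{8\delta(1+\delta)^2}\,t^{\delta/(1+\delta)}\ln t,\label{T}\\
C^{\rm tr}(t)&\sim&3\kappa\,\frac{\ln t}{t}.\nonumber
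\end{eqnarray}
\end{theorem}
\begin{proof}
The increment of $Q_t$ is
\[
\Delta Q_t=\sum_iR_i\Delta s_i+\sum_{\rm links}\Delta s_i\Delta s_j+m\sum_iI_i(s_i+\Delta s_i)\le Kt .
\]
Since $\sum_iR_is_i=2Q_t$,
\[
\EE_t\Delta Q_t=\frac{2a}{t}Q_t[1+O(\mu_t)]+\frac{mc}{t}U_t[1+O(\mu_t)]+O(1).
\]
Lemma~\ref{rate} with $\alpha=\beta=2a$ and $\gamma=1$ gives $Q_t\sim mcZt^{2a}\ln t$. By (\ref{pp}),
\[
\EE_t\tau_{t+1}=\frac{m-1}{m}\,\frac{c^2Q_t}{t^2}[1+O(\mu_t)]\sim(m-1)c^3Zt^{b-1}\ln t .
\]
Division by $m(m-1)/2$ gives the first claim, and (T3) gives the second.

For the third, let $d_i=s_i-(1+2\delta)k_i$. Then $|d_i|\le Ks_i$ and $\EE_t\Delta d_i=O(\mu_ts_i/t)$. Hence $\EE_t\Delta\sum_id_i^2\le K\mu_tU_t/t+K$, and (\ref{crude}) gives $\sum_id_i^2=o(t^{2a})$. It follows that $\sum_ik_i(k_i-1)\sim Zt^{2a}/(1+2\delta)^2$. The factor $Z$ cancels in $C^{\rm tr}$.
\end{proof}

\subsection{The average coefficient}
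To pass from $T(t)$ to $C(t)$ we need the degrees of the nodes that close triangles. The degree and strength of a node do not form a Markov chain, since the jumps $\delta w_{ij}/s_j$ depend on its neighbours. We bound their effect by the two extreme cases $w_{ij}/s_j\to0$ and $w_{ij}/s_j=1$. For $0<z\le1$ and $\lambda\ge0$, put
\[
\fl \psi_-(\lambda)=1-ze^{-(1+\delta)\lambda}+\delta\lambda,\qquad \psi_+(\lambda)=2-ze^{-(1+\delta)\lambda}-e^{-\delta\lambda}.
\]
For $z<1$, define
\[
\fl A_\pm(y)=1-\exp\Big(-2\delta\int_0^y\frac{d\lambda}{\psi_\pm(\lambda)}\Big),\qquad G_\pm(z)=\int_0^\infty me^{-my}A_\pm(y)\,dy,
\]
and set
\begin{equation}\label{Theta}
\Theta_\pm=2\int_0^1z^{m-2}(1-z)\,G_\pm(z)\,dz .
\end{equation}

\begin{theorem}\label{avg}
Almost surely,
\begin{equation}\label{sand}
0<\Theta_-\le\liminf_{t\to\infty}\frac{tC(t)}{T(t)}\le\limsup_{t\to\infty}\frac{tC(t)}{T(t)}\le\Theta_+ .
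\end{equation}
The constants satisfy
\begin{equation}\label{ratio}
1\le\frac{\Theta_+}{\Theta_-}\le1+\min\Big(\frac1{15},\frac\delta m,\frac{2m}\delta\Big).
\end{equation}
There is no deterministic sequence $c_t$ for which $C(t)/c_t\to1$ in probability.
\end{theorem}

Equations (\ref{T}) and (\ref{sand}) together give (\ref{mainC}).

\medskip
\begin{proof}
Each triangle contributes $2/[k_i(k_i-1)]$ to $tC(t)$ at each of its three corners $i$.

{\it Step 1. The two older corners are negligible.}
A target at step $r$ has later degree at least $k_i(r)+1$. So the older corners contribute at most $2P_t+K$, where
\[
P_t=\sum_{r<t}\sum_i\frac{I_i\sum_{j\in\Omega(i)}I_j}{k_i^2}
\]
and the summands are evaluated at time $r$. We compare $P_t$ with $J_t=\sum_{r<t}\sum_iI_iR_i/k_i^2$. The degree $k_i$ rises by one whenever $I_i=1$, and $R_i$ is nondecreasing. Therefore
\[
J_t\le\sum_iR_i(t)\sum_{k\ge2}k^{-2}\le\sum_jk_js_j\le U_t=O(t^{2a}).
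\]
Summation by parts gives $\sum_{r<t}\Delta J_r/r=O(t^b)$. By (\ref{pp}) and $p_i\ge s_i/S_r$, we have $\EE_r\Delta P_r\le K\,\EE_r\Delta J_r/r$. Both $\Delta P_r$ and $\Delta J_r/r$ are bounded by $K$. Two applications of (T3) give $P_t=O(t^b)=o(T(t))$.

{\it Step 2. A generating function for the youngest corners.}
For $0<z\le1$ and $\nu\ge0$, let
\[
Y_t(z,\nu)=\sum_{n\le t}\tau_nz^{k_n(t)-m}e^{-\nu s_n(t)} .
\]
As in the theory of continuous-state branching processes~\cite{AN}, we let the Laplace variable follow an ordinary differential equation. Let $\lambda^\pm(\theta)$ solve $\lambda'=\psi_\pm(\lambda)$ with $\lambda(0)=\nu$, and put
\[
G_\pm(z,\nu)=\int_0^\infty2\delta\,e^{-2\delta\theta-m\lambda^\pm(\theta)}\,d\theta .
\]
For $z<1$, Fubini's theorem gives $G_\pm(z,0)=G_\pm(z)$. We claim that, for fixed $z$ and $\nu$, a.s.
\begin{equation}\label{gen}
G_-(z,\nu)\le\liminf\frac{Y_t(z,\nu)}{T(t)}\le\limsup\frac{Y_t(z,\nu)}{T(t)}\le G_+(z,\nu).
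\end{equation}

First let $\nu>0$. Fix a sign and an integer $L>1$, and put $t'=\lceil t/L\rceil$. For $t'\le r\le t$ define
\[
\fl \lambda_r=\lambda^\pm(c\ln(t/r))\in[\nu,K],\qquad f_n(r)=z^{k_n(r)-m}e^{-\lambda_rs_n(r)},\qquad W_r=\sum_{n\le r}\tau_nf_n(r).
\]
Then $W_t=Y_t(z,\nu)$. Consider the step from $r$ to $r+1$ and a node $n\le r$. Write $\lambda=\lambda_{r+1}$ and $\tilde f_n=z^{k_n(r)-m}e^{-\lambda s_n(r)}$. Since $\lambda_r-\lambda=c\psi_\pm(\lambda)/r+O(r^{-2})$,
\[
f_n(r)=\tilde f_n\Big[1-\frac cr\psi_\pm(\lambda)s_n+O\Big(\frac{s_n^2}{r^2}\Big)\Big].
\]
On the other hand $f_n(r+1)=\tilde f_n(1-D_n)$, where by (\ref{ds})
\[
\fl D_n=1-\prod_{j\in\Omega(n)\cup\{n\}}(1-y_jI_j),\qquad y_n=1-ze^{-(1+\delta)\lambda},\qquad y_j=1-e^{-\lambda\delta w_{nj}/s_j}\ \ (j\ne n).
\]
Let $H_n=s_ny_n+\sum_{j\in\Omega(n)}s_jy_j$. Since $w_{nj}\le s_j$, concavity gives $(1-e^{-\delta\lambda})w_{nj}\le s_jy_j\le\delta\lambda w_{nj}$. Summing over $j$,
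\begin{equation}\label{H}
s_n\psi_+(\lambda)\le H_n\le s_n\psi_-(\lambda).
\end{equation}
The Bonferroni inequalities and (\ref{pp}) give $\EE_rD_n=(c/r)H_n[1+O(\mu_r)]$. We also have $s_n/r\le K\mu_r$, and $s_n\tilde f_n\le K$ because $\lambda\ge\nu$. Therefore
\[
\EE_r\Delta f_n=\frac cr\,\tilde f_n\,[s_n\psi_\pm(\lambda)-H_n]+O\Big(\frac{\mu_r}{r}\Big).
\]
By (\ref{H}), the bracket is nonpositive for the sign $+$ and nonnegative for the sign $-$. The error terms, weighted by $\tau_n$ and summed over $n$ and $r$, total at most $KT(t)\max_{r\ge t'}\mu_r=o(T(t))$.

The martingale part $M$ coming from the existing nodes is built from the variables $\sum_n\tau_n\tilde f_nD_n$. They lie in $[0,K]$, because $D_n\le I_n+\lambda\Delta s_n$, and their conditional means are at most $KT(r)/r$. Hence $\langle M\rangle_t\le KT(t)$. For each terminal time $t$, apply (T4) with $x=t^{2b/3}$ and $y=t^{7b/6}$. The resulting bounds are summable in $t$. By (\ref{T}) and the Borel--Cantelli lemma, a.s.\ $|M_t|<t^{2b/3}$ for all large $t$.

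Finally, each new node $n$ adds $\tau_ne^{-m\lambda_n}$ to $W$. We have shown that
\[
W_t\le W_{t'}+\sum_{t'<n\le t}\tau_ne^{-m\lambda_n}+o(T(t))
\]
for the sign $+$, and the reverse inequality for the sign $-$. By (\ref{T}), $T(\lfloor ut\rfloor)/T(t)\to u^b$ for $0<u\le1$. Hence $0\le W_{t'}/T(t)\le L^{-b}+o(1)$, and the sum divided by $T(t)$ tends to
\[
\int_{1/L}^1bu^{b-1}e^{-m\lambda^\pm(-c\ln u)}\,du=\int_0^{c\ln L}2\delta\,e^{-2\delta\theta-m\lambda^\pm(\theta)}\,d\theta .
\]
Letting $L\to\infty$ proves (\ref{gen}) for $\nu>0$. The case $\nu=0$ follows by letting $\nu\downarrow0$ along a sequence, because
\[
0\le Y_t(z,0)-Y_t(z,\nu)\le T(t)-Y_t(1,\nu),
\]
the functions $G_\pm$ are continuous, and $G_-(1,0)=1$.

{\it Step 3. Proof of (\ref{sand}).}
By monotonicity in $z$ and continuity of $G_\pm$, a.s.\ (\ref{gen}) with $\nu=0$ holds for all $z$ simultaneously. Since $1/[k(k-1)]=\int_0^1z^{k-2}(1-z)\,dz$, the youngest corners contribute
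\[
2\int_0^1z^{m-2}(1-z)\,Y_t(z,0)\,dz
\]
to $tC(t)$. As $0\le Y_t/T(t)\le1$, Fatou's lemma in both directions and Step 1 give (\ref{sand}).

{\it Step 4. Proof of (\ref{ratio}).}
It suffices to bound $G_+(z)/G_-(z)$ for $z<1$. Since $\psi_+\le\psi_-$, we have $A_-\le A_+$. Put $u=\delta y$. From $\psi_-(y)\le1+u$ we get $1-A_-\le(1+u)^{-2}$. Also
\[
\frac{\psi_--\psi_+}{\psi_-}\le\frac{u-1+e^{-u}}{u+1-e^{-u}}\le\frac u4 .
\]
The last inequality is equivalent to $e^u(4-3u+u^2)\ge4+u$. This holds because the left side has value $4$ and slope $1$ at $u=0$, and second derivative $e^u(u+u^2)\ge0$.

Fix $y_0$, and let $\eta=\min(1/16,\delta y_0/4)$ and $\Phi=(1-\eta)A_+-A_-$. We have $A_\pm'=2\delta(1-A_\pm)/\psi_\pm$, and $u/[4(1+u)^2]\le\eta$ for $y\le y_0$. So on $[0,y_0]$,
\[
\Phi'=\frac{2\delta}{\psi_+}\Big[(1-A_-)\frac{\psi_--\psi_+}{\psi_-}-\eta-\Phi\Big]\le-\frac{2\delta}{\psi_+}\,\Phi .
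\]
Since $\Phi(0)=0$, we get $\Phi(y_0)\le0$. Hence, for every $y$,
\[
A_+(y)\le A_-(y)\Big[1+\min\Big(\frac1{15},\frac{4\delta y}{15}\Big)\Big].
\]
This gives the bound $1/15$.

Next, $A_-'$ is decreasing, so $A_-(y)/y$ is nonincreasing. Chebyshev's integral inequality with weight $ye^{-my}$ gives $\int yA_-e^{-my}dy\le(2/m)\int A_-e^{-my}dy$, and the bound $\delta/m$ follows. Lastly, $G_+\le1$ and $1-G_-\le\int_0^\infty m(1+\delta y)^{-2}dy=m/\delta$. This gives the bound $2m/\delta$ when $\delta\ge2m$. For smaller $\delta$ that bound is weaker than $1/15$.

{\it Step 5. Absence of self-averaging.}
Suppose that $C(t)/c_t\to1$ in probability. Choose a subsequence along which this convergence is almost sure and $c_t/(t^{b-1}\ln t)$ converges in $[0,\infty]$. Then (\ref{T}) and (\ref{sand}) confine $Z$ a.s.\ to a deterministic bounded interval, which contradicts Lemma~\ref{Zlem}.
\end{proof}

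\subsection{The weighted coefficients}
Let $n_{ij}$ be the number of common neighbours of $i$ and $j$. The weighted coefficient of~\cite{PNAS} can be written as
\[
C_i^w=\frac{F_i}{s_i(k_i-1)},\qquad F_i=\sum_{j\in\Omega(i)}w_{ij}n_{ij},
\]
and $C^w$ is its average over the nodes.

\begin{theorem}\label{wei}
For each fixed $i$, $t^{1/(1+\delta)}C_i^w(t)$ converges a.s.\ to a finite positive limit. Thus $C_i^w/C_i$ diverges as $t^{\delta/(1+\delta)}/\ln t$. In contrast, a.s.\ $C^w(t)/C(t)$ eventually lies between two positive deterministic constants.
\end{theorem}
\begin{proof}
The first paragraph of the proof of Lemma~\ref{node} applies to $w_{ij}$ with $b$ in place of $a$. So $w_{ij}/t^b$ has a positive limit for each link.

We also need a bound on the largest weight. Take an integer $p\ge\max(2,1/b)$ and let $V_t=\sum_{\rm links}w_{jl}^p$. There are $O(t)$ links, and $Kw^{p-1}\le pb\,w^p/4+K'$ for a constant $K'$. So (\ref{drift}) gives
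\[
\fl \EE_t\Delta V_t\le\frac{pb}{t}V_t(1+K\mu_t)+\frac Kt\sum_{\rm links}w_{jl}^{p-1}+m\le\frac{5pb/4+o(1)}{t}V_t+K .
\]
By (\ref{crude}), $\max w_{jl}=O(t^{3b/2})$.

Let $B_i=\sum_{j\in\Omega(i)}w_{ij}s_j$. By (\ref{drift}),
\[
\EE_t\Delta B_i=\frac{a+b}{t}B_i[1+O(\mu_t)]+O(s_i/t).
\]
By (T1), $B_i/t^{a+b}$ has a finite limit $\beta_i$. It is positive because $B_i\ge w_{ij}s_j$ for any fixed neighbour $j$. Now
\[
\Delta F_i=\sum_{j\in\Omega(i)}n_{ij}\Delta w_{ij}+I_i\sum_{j\in\Omega(i)}I_j(w_{ij}+\Delta w_{ij}+1).
\]
Since $n_{ij}\le E_i$, this is at most $K(E_i+\max w_{jl})=O(t^{3b/2})$. Its conditional mean is
\[
\frac bt F_i[1+O(\mu_t)]+\frac{m-1}m\,\frac{c^2s_iB_i}{t^2}[1+O(\mu_t)]+O\Big(\frac{s_iR_i}{t^2}\Big).
\]
The last two terms together are asymptotic to $(m-1)c^2\xi_i\beta_it^{2b-1}/m$. Lemma~\ref{rate} with $\alpha=b$ and $\beta=2b$ gives $F_i\sim(m-1)c^2\xi_i\beta_it^{2b}/(mb)$. Hence
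\[
C_i^w(t)\sim\frac{(m-1)a}{2m\delta}\,\frac{\beta_i}{\xi_i}\,t^{-1/(1+\delta)} .
\]

For the average, all weights are at least $1$, so $\tau_ne^{-s_n}\le\tau_n/s_n^2\le C_n^w\le E_n$. Thus $Y_t(1,1)\le tC^w(t)\le3T(t)$. The claim follows from (\ref{gen}) and (\ref{sand}), since $G_-(1,1)>0$.
\end{proof}

\section{Conclusion}
We have derived the large-size behaviour of the clustering coefficients of BBV networks from the stochastic growth rule, for every $\delta>0$ and $m\ge2$. The coefficients of old nodes and the transitivity are of order $\ln t/t$ with deterministic constants, because the randomness of the hubs cancels. The average coefficient is larger by a factor of order $t^{\delta/(1+\delta)}$. It is carried by the youngest corners of the triangles, and it retains the random factor $Z=\sum_i\xi_i^2$. Weights raise the clustering of a hub by a power of $t$, in line with the simulations of~\cite{PRE}, but change the average by at most a constant factor.

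It remains open whether $tC(t)/T(t)$ converges. If it does, its limit lies between the constants (\ref{Theta}), whose ratio is at most $16/15$ and tends to $1$ as $\delta/m\to0$ or $\delta/m\to\infty$.

\end{document}
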